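\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Ec}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\fh}{\widehat f}
\newcommand{\ph}{\widehat\phi}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tg}{\Theta_{\rm grid}}
\newcommand{\Tf}{\Theta_{\rm free}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Exact Stable Sampling Rates: Optimal Fourier Measurements for Wavelet Reconstructions in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
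\maketitle

\begin{abstract}
We study the number of Fourier samples needed to reconstruct a function in a space of $N$ compactly supported wavelets with reconstruction constant $\theta>1$. For every dimension and every scaling matrix we show that this number is linear in $N$, with no mesh norm condition, and we compute the constant of proportionality for convex sampling regions. We then optimize the sampling set. On the Nyquist grid the optimum is $(\sigma^+(\theta)+o(1))N$ for every $\theta>1$, where $\sigma^+$ is an explicit integral determined by the scaling function. For arbitrary frequencies and arbitrary deterministic methods we determine the optimal ratio up to an additive error smaller than one, also for boundary wavelets. An example shows that frequencies off the grid can be strictly better than those on it.
\end{abstract}

\section{Introduction}

In magnetic resonance imaging and related modalities, an object is observed through finitely many values of its Fourier transform, whereas it is best represented by wavelets. Each measurement has a cost. One therefore wants to know how many frequencies must be measured, and which ones, to obtain an approximation nearly as good as the best one from a given wavelet space.

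\subsection{Generalized sampling}

Generalized sampling \cite{AH,AHP2}, which builds on work of Unser and Aldroubi \cite{UA}, turns this into a question about the angle between two subspaces. The number of samples that keeps the reconstruction constant below $\theta$ is called the stable sampling rate.

Adcock, Hansen and Poon \cite{AHP1} proved that this rate is linear for univariate compactly supported wavelets. For Daubechies wavelets and sufficiently large $\theta$ they found its exact value. Adcock, Hansen, Kutyniok and Ma \cite{AHKM} treated two dimensions. Their main result (Theorem 3.4 of the arXiv version) allows non-diagonal scaling matrices $A$ and uses rectangles of frequencies. It assumes that a certain mesh norm is small, which is checked there for $A=2I$, and it leaves the constant unspecified. They also proved linearity for boundary wavelets.

These results were extended to nonuniform samples in \cite{AGH,AGR}. In particular, Adcock, Gataric and Romero \cite{AGR} showed that for dyadic wavelets up to scale $J$ a bandwidth of order $2^J$ is necessary and sufficient. Their estimates hold up to constants, and their lower bound concerns the bandwidth rather than the number of samples. For general pairs of systems, a recent randomized approach \cite{FS} uses $O(N\log N)$ samples.

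\subsection{Our contribution}

We work in any dimension $d$, with any expansive integer matrix $A$ and any compactly supported orthonormal scaling function $\phi$. Let $n(\xi)$ be the least number of the aliases $|\ph(\xi+k)|^2$, $k\in\Z^d$, whose sum reaches $\theta^{-2}$, and let $\sigma^+(\theta)$ be the mean of $n$ over $[0,1]^d$. We prove the following.
\begin{enumerate}
\item The stable sampling rate is linear without any mesh norm condition, once the sampling region is adapted to $A$. We find its exact constant (Theorems \ref{t:lin} and \ref{t:exact}). The adaptation is necessary: rectangles give a linear rate only for certain matrices, which we characterize (Proposition \ref{p:rect}).
\item Among all subsets of the Nyquist grid, the optimal number of samples per wavelet tends to $\sigma^+(\theta)$, for every $\theta>1$ (Theorem \ref{t:grid}).
\item Among all finite subsets of $\R^d$ and all deterministic methods, even adaptive ones, the optimal ratio lies asymptotically in $(\sigma^+(\theta)-1,\sigma^+(\theta)]$ (Theorem \ref{t:free}). It equals $1$ for large $\theta$ and is asymptotic to $\sigma^+(\theta)$ as $\theta\to1$. The same holds for boundary wavelets (Theorem \ref{t:bdry}).
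\end{enumerate}
It is natural to guess that the ratio in the third statement always equals $\sigma^+(\theta)$. Proposition \ref{p:off} disproves this. We do not determine that ratio for all $\theta$.

Several ingredients are known. Sums of aliases describe angles between shift-invariant spaces on the whole space \cite{UA}, and selecting the largest aliases produces optimal Paley--Wiener spaces in \cite{CM}. Discrete and continuous spectral concentration are compared, up to constants, in \cite{AGR}. Our lower bound for arbitrary frequencies combines a trace count in the spirit of Landau \cite{Lan} with averaging over shifts, a device used in \cite{BU}. The corresponding upper bound uses multicoset sampling \cite{Feng}.

Section 2 fixes the framework. The results are stated in Sections 3 and 4, illustrated in Section 5, and proved in Sections 6 and 7.

\section{Generalized Sampling}

\subsection{The Infimum Cosine Angle}

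For finite-dimensional subspaces $\Rc,\Sc$ of a Hilbert space, put
\[
\cos\omega(\Rc,\Sc)=\inf\{\|P_\Sc f\|: f\in\Rc,\ \|f\|=1\},
\]
where $P_\Sc$ is the orthogonal projection. If this number is positive, generalized sampling computes from $P_\Sc f$ an element $G(f)\in\Rc$ with
\[
\|f-G(f)\|\le\frac{\dist(f,\Rc)}{\cos\omega(\Rc,\Sc)}.
\]
The constant is sharp. For an orthonormal sampling system it is also the condition number of $G$ \cite{AHP2}. Throughout the paper we write
\[
c=\theta^{-2}\in(0,1).
\]
Then $\cos\omega(\Rc,\Sc)\ge1/\theta$ means that $\dist(f,\Sc)^2\le(1-c)\|f\|^2$ for all $f\in\Rc$.

\subsection{Stable Sampling Rate}

Given a class of sampling spaces, we call \emph{stable sampling rate} the least number of samples for which some space of the class satisfies $\cos\omega(\Rc,\Sc)\ge1/\theta$. This number is a barrier for every method, by the following standard argument (compare \cite{AHP2}).

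\begin{lem}\label{l:any}
Suppose that a deterministic method $F$ takes finitely many linear samples of $f$, possibly chosen adaptively, and that $\|f-F(f)\|\le\theta\dist(f,\Rc)$ for all $f$. Let $\Sc$ be the span of the sampling vectors used for $f=0$. Then $\cos\omega(\Rc,\Sc)\ge1/\theta$.
\end{lem}

\begin{proof}
If $f\perp\Sc$, then $f$ produces the same data as $0$, so $F(f)=F(0)=0$. Hence $\|f\|^2\le\theta^2(\|f\|^2-\|P_\Rc f\|^2)$. This says that $\|P_\Rc P_{\Sc^\perp}\|^2\le1-c$. Now take adjoints.
\end{proof}

\section{Exact Sampling Rate for Compactly Supported Wavelets}

We write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $\fh(\lambda)=\int f\,\overline{e_\lambda}$. The Lebesgue measure of $K$ is $|K|$, and $u\sim v$ means $u/v\to1$. Limits refer to $J\to\infty$ unless stated otherwise.

\subsection{Sampling and Reconstruction Spaces}

\subsubsection{Reconstruction Space}

Let $A$ be an integer $d\times d$ matrix whose eigenvalues have modulus greater than one. Put $B=A^T$ and $q=|\det A|$. Let $\phi\in L^2(\R^d)$ have orthonormal integer translates and support in $[-r,r]^d$, where $r\ge1$. Set
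\[
\phi_{J,m}=q^{J/2}\phi(A^J\cdot-m),\qquad V_J=\overline{\spann}\{\phi_{J,m}:m\in\Z^d\}.
\]
Let $D$ be a nonempty bounded open set with $|\partial D|=0$, contained in a closed cube $Q$ of side $T$. Define
\[
I_J=\{m\in\Z^d: m+[-r,r]^d\subset A^JD\},\qquad V_J(D)=\spann\{\phi_{J,m}:m\in I_J\}.
\]
Since $A^{-J}\to0$, we have $\#I_J\sim|D|q^J$. As reconstruction spaces we allow any spaces with
\begin{equation}\label{e:adm}
V_J(D)\subset\Rc_J\subset V_J\cap L^2(Q),
\end{equation}
and we put $N_J=\dim\Rc_J$. Each $f\in\Rc_J$ is a finite combination of those $\phi_{J,m}$ whose support meets $Q$. Thus $N_J\asymp q^J$, and $N_J\sim|D|q^J$ if $\Rc_J\subset L^2(D)$.

The main example is the span of all coarse scaling functions and all wavelets of scale below $J$ whose support meets $D$, in a compactly supported orthonormal wavelet basis. Here too $N_J\sim|D|q^J$. The spaces of \cite[Section 3]{AHKM} contain this span for $D=(0,a)^2$ and are required there to lie in some $L^2(Q)$. They therefore satisfy \eqref{e:adm}.

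\subsubsection{Sampling Space}

Let $0<\eps\le1/T$. As in \cite{AHP1}, we use the orthonormal basis $\eps^{d/2}e_\lambda$, $\lambda\in\eps\Z^d$, on a cube of side $1/\eps$ containing $Q$. For finite $\Lambda\subset\eps\Z^d$, let $\Sc_\Lambda$ be the span of the corresponding vectors. Then
\[
\|P_{\Sc_\Lambda}f\|^2=\eps^d\sum_{\lambda\in\Lambda}|\fh(\lambda)|^2,\qquad f\in L^2(Q).
\]
A bounded set $K\subset\R^d$ defines the sampling sets
\[
\Lambda_J(K)=\eps\Z^d\cap B^JK.
\]
If $K$ is Jordan measurable with $|K|>0$, then $\#\Lambda_J(K)\sim\eps^{-d}|K|q^J$.

We consider three stable sampling rates for $\Rc_J$.
\begin{itemize}
\item $\Theta_K(J,\theta)$ is taken over the sets $\Lambda_J(tK)$, $t>0$. Here $K$ is a compact convex set with $0$ in its interior.
\item $\Tg(J,\theta)$ is taken over all finite $\Lambda\subset\eps\Z^d$.
\item $\Tf(J,\theta)$, defined when $\Rc_J\subset L^2(D)$, is taken over all finite $\Lambda\subset\R^d$, with sampling space $\Ec(\Lambda)=\spann\{e_\lambda|_D:\lambda\in\Lambda\}\subset L^2(D)$.
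\end{itemize}
By Lemma \ref{l:any}, $\Tf(J,\theta)$ is the least number of Fourier samples with which any deterministic method achieves the error bound $\theta\dist(f,\Rc_J)$ on $L^2(D)$. Unlike the first two rates, it does not also control the sensitivity to noise in the individual samples.

\subsubsection{Aliases}

Put $p=|\ph|^2$. Then $\sum_kp(\xi+k)=1$ for all $\xi$. For a bounded function $w$ and a set $K$, define
\[
W[w](\xi)=\sum_{k\in\Z^d}w(\xi+k)p(\xi+k),\qquad \gamma(K)=\inf_\xi W[\one_K](\xi).
\]
Let $S_n(\xi)$ be the sum of the $n$ largest numbers $p(\xi+k)$, with $S_0=0$. Define
\[
n_c(\xi)=\min\{n:S_n(\xi)\ge c\},\qquad
\nu_c(\xi)=n-1+\frac{c-S_{n-1}(\xi)}{S_n(\xi)-S_{n-1}(\xi)}\quad\text{with } n=n_c(\xi),
\]
and
\[
\sigma^+(\theta)=\int_{[0,1]^d}n_c,\qquad \sigma^-(\theta)=\int_{[0,1]^d}\nu_c .
\]
Since $n_c=\lceil\nu_c\rceil$, we have $0\le\sigma^+-\sigma^-<1$. Finally, put $\theta_*=(\min_\xi S_1(\xi))^{-1/2}$. This number is finite, and $\sigma^+(\theta)=1$ exactly when $\theta\ge\theta_*$.

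\subsection{Main Results}

The first theorem needs no assumption beyond the setting above.

\begin{theorem}\label{t:lin}
Let $K$ be compact and convex with $0$ in its interior. For each $\theta>1$ there is $t>0$ such that, for all $J\ge0$, all $\eps\le1/T$ and all $f\in\Rc_J$,
\[
\|P_{\Sc_{\Lambda_J(tK)}}f\|\ge\theta^{-1}\|f\|.
\]
In particular, $\Theta_K(J,\theta)=O(N_J)$.
\end{theorem}

One ordering of the frequencies serves all $J$ and $\theta$. Indeed, order $\eps\Z^d$ by the least $j\ge0$ with $\lambda\in B^jK$. Since $tK\subset B^sK$ for some $s$, the first $O(q^J)$ frequencies contain $\Lambda_J(tK)$.

For exact constants we assume, as in \cite{AHKM} when $T$ is an integer, that
\begin{equation}\label{e:eps}
\eps T<1,\qquad\text{or}\qquad \eps T=1\ \text{ and }\ T\in\N .
\end{equation}

\begin{theorem}\label{t:exact}
Assume \eqref{e:eps}, let $K$ be as in Theorem \ref{t:lin}, and put $g(t)=\gamma(tK)$. For every $t>0$,
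\begin{equation}\label{e:cos}
g(t-)\le\liminf\cos^2\omega(\Rc_J,\Sc_{\Lambda_J(tK)})\le\limsup\cos^2\omega(\Rc_J,\Sc_{\Lambda_J(tK)})\le g(t).
\end{equation}
Let $t^-=\inf\{t:g(t)\ge c\}$ and $t^+=\inf\{t:g(t)>c\}$. Then every limit point of $\eps^d\Theta_K(J,\theta)/(|K|q^J)$ lies in $[(t^-)^d,(t^+)^d]$. For all but countably many $\theta>1$ we have $t^-=t^+$, and hence
\[
\Theta_K(J,\theta)\sim\eps^{-d}\,|t^+K|\,q^J .
\]
\end{theorem}

Next we optimize the sampling set, first on the grid and then without restriction.

\begin{theorem}\label{t:grid}
Assume \eqref{e:eps}. For every $\theta>1$,
\[
\sigma^-(\theta)\le\liminf\frac{\eps^d\,\Tg(J,\theta)}{q^J}\le\limsup\frac{\eps^d\,\Tg(J,\theta)}{q^J}\le\sigma^+(\theta).
\]
In the Nyquist case, that is, when $T\in\N$, $\eps=1/T$ and $D$ is the interior of $Q$,
\[
\lim_{J\to\infty}\frac{\Tg(J,\theta)}{N_J}=\sigma^+(\theta)\qquad\text{for every }\theta>1 .
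\]
\end{theorem}

\begin{theorem}\label{t:free}
Suppose that $\Rc_J\subset L^2(D)$. For every $\theta>1$,
\begin{equation}\label{e:free}
\max\{1,\sigma^-(\theta)\}\le\liminf\frac{\Tf(J,\theta)}{N_J}\le\limsup\frac{\Tf(J,\theta)}{N_J}\le\sigma^+(\theta).
\end{equation}
The outer terms differ by less than one. Both equal $1$ for $\theta\ge\theta_*$. As $\theta\to1$ they tend to infinity, so that their ratio tends to $1$.
\end{theorem}

The bounds in \eqref{e:free} do not depend on $D$. In particular, $(1+o(1))N_J$ samples suffice for every wavelet and every domain once $\theta\ge\theta_*$.

Finally we return to the rectangles $\{\eps l:|l_i|\le M_i\}$ of \cite{AHKM}. Let $\beta_i(J)$ be the $\ell^1$ norm of the $i$th column of $A^J$.

\begin{prop}\label{p:rect}
Fix $\eps\le1/T$ and $\theta>1$. There are $C_1,C_2>0$ such that, for large $J$, a rectangle satisfies $\cos\omega\ge1/\theta$ if $M_i\ge C_2\beta_i(J)$ for all $i$, and only if $M_i\ge C_1\beta_i(J)$ for all $i$. Thus the stable sampling rate for rectangles is of exact order $\prod_i\beta_i(J)$. It is linear if and only if $\prod_i\beta_i(J)=O(q^J)$.
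\end{prop}

The sufficiency part is the angle estimate of \cite[Theorem 3.4]{AHKM} without its mesh norm condition.

\section{Sampling Rate for Boundary Wavelets}

\subsection{Reconstruction Space}

Let $\phi_1$ be a Daubechies scaling function with $v$ vanishing moments, supported in $[-v+1,v]$. For large $J$, the space $V_J^{\rm b}\subset L^2(0,1)$ of Cohen, Daubechies and Vial \cite{CDV} is an orthogonal sum $X_J\oplus Y_J$ of the following form.
\begin{itemize}
\item $X_J$ is spanned by the interior functions $2^{J/2}\phi_1(2^Jx-m)$, $v\le m<2^J-v$.
\item $Y_J$ has an orthonormal basis of $2v$ edge functions $2^{J/2}\beta(2^Jx)$ or $2^{J/2}\beta(2^J(1-x))$. The functions $\beta\in L^2(0,\infty)$ have compact support and do not depend on $J$.
\end{itemize}
We use nothing else about the construction. Take $A=2I$, $D=(0,1)^d$, $\phi=\phi_1^{\otimes d}$ and $r=v$. The reconstruction space is $\Rc_J=(V_J^{\rm b})^{\otimes d}$, with $N_J=2^{dJ}$. It contains $V_J(D)$, but need not lie in $V_J$.

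\subsection{Main Result}

\begin{theorem}\label{t:bdry}
For boundary wavelets, \eqref{e:free} holds for every $\theta>1$, with $\sigma^\pm$ computed from the interior scaling function $\phi$. On the grid $\Z^d$ we have $\liminf\Tg(J,\theta)/N_J\ge\sigma^+(\theta)$.
\end{theorem}

The edge functions are handled by $o(N_J)$ additional frequencies. These are clustered, so the caveat about noise in Section 3.1 matters here.

\section{Examples}

\subsection{Haar Wavelets at High Accuracy}

Let $\phi=\one_{[0,1)^d}$, $A=2I$, $D=(0,1)^d$, $\eps=1$ and $\Rc_J=V_J\cap L^2(D)$. Put $\delta=1-\theta^{-2}$ and let $\delta\to0$. For $\xi$ without integer coordinates,
\[
p(\xi+k)=s(\xi)\prod_i(\xi_i+k_i)^{-2},\qquad s(\xi)=\prod_i\frac{\sin^2\pi\xi_i}{\pi^2}.
\]
For $K=[-1,1]^d$ the sum $W[\one_{tK}]$ factorizes, and $1-g(t)\sim2d/(\pi^2t)$. By Theorem \ref{t:exact}, cubes need asymptotically $(4d/(\pi^2\delta))^d$ samples per wavelet.

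To compute $\sigma^+$, note that for fixed $\xi$ induction on $d$ gives
\[
\#\Big\{k:\prod_i|\xi_i+k_i|\le X\Big\}\sim\frac{2^dX\log^{d-1}X}{(d-1)!}\qquad(X\to\infty).
\]
Inverting this relation and summing the tail yields
\[
1-S_n(\xi)\sim\frac{4^ds(\xi)}{(d-1)!^2}\,\frac{\log^{2d-2}n}{n}.
\]
For $|\xi|_\infty\le1/2$ we have $p(\xi+k)\le C_d\prod_i(1+|k_i|)^{-2}$. The same count therefore gives $n_c=O(\delta^{-1}\log^{2d-2}(1/\delta))$ uniformly in $\xi$. By dominated convergence,
\[
\sigma^\pm(\theta)\sim\frac{(2/\pi^2)^d}{(d-1)!^2}\cdot\frac{\log^{2d-2}(1/\delta)}{\delta}.
\]
Thus an optimal sampling set replaces $\delta^{-d}$ by $\delta^{-1}$, up to logarithms. By Theorem \ref{t:free}, no choice of frequencies improves even the leading constant. The selected aliases form hyperbolic crosses, which also arise in the study of coherence in \cite{JAH}.

\subsection{A Matrix for Which Rectangles Fail}

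Let
\[
A=\begin{pmatrix}3&1\\0&2\end{pmatrix},\qquad A^J=\begin{pmatrix}3^J&3^J-2^J\\0&2^J\end{pmatrix}.
\]
Almost every horizontal section of $\{\sum_{j\ge1}A^{-j}d_j:d_j\in\{0,1,2\}\times\{0,1\}\}$ at a height in $[0,1]$ is a unit interval. This set therefore tiles the plane by $\Z^2$, and its indicator is a scaling function of Haar type \cite{GM}. The matrices $A^{-j}$ map the index boxes of \cite{AHKM} into a fixed bounded set, so the spaces used there satisfy \eqref{e:adm}.

Here $N_J\asymp6^J$ and $\beta_1(J)=\beta_2(J)=3^J$. By Proposition \ref{p:rect}, rectangles need on the order of $9^J\asymp N_J^{1.226\ldots}$ samples. The parallelograms of Theorem \ref{t:lin} need $O(N_J)$. So linearity for rectangles cannot hold without a restriction on $A$.

\subsection{Leaving the Grid}

\begin{prop}\label{p:off}
Consider the Haar spaces of Section 5.1 with $d=1$. Let $s>0$ be sufficiently small and $\theta^{-2}=p(\frac12-s)$. Then
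\[
\limsup\frac{\Tf(J,\theta)}{N_J}\le1+s<1+2s=\lim\frac{\Tg(J,\theta)}{N_J}.
\]
\end{prop}

We leave open the exact value of the ratio in \eqref{e:free} for $\theta<\theta_*$. The same applies to the exact value of $\Tg$ outside the Nyquist case.

\section{Proofs for Compactly Supported Wavelets}

\subsection{Structure of the Proofs}

The energy of a function in $V_J$ on a frequency region is an average of $W$ (Lemma \ref{l:fib}). For upper bounds we choose a region containing the largest aliases (Lemma \ref{l:sel}). We then discretize it by Poisson summation (Lemma \ref{l:poi}) or by multicoset sampling (Lemma \ref{l:multi}). For lower bounds we attach to a sampling set a density $0\le\rho\le1$ and show that $W[\rho]\ge c$, exactly or in the limit. This forces $\int\rho\ge\sigma^-$. All terms $o(1)$ are uniform in $f$.

\subsection{Auxiliary Results}

We write $w_J=w(B^{-J}\cdot)$ and $Z_\xi=\sum_{m\in\Z^d}e^{2\pi i\xi\cdot m}\phi(\cdot-m)$.

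\begin{lem}\label{l:fib}
The series $\sum_kp(\xi+k)$ converges to $1$ uniformly on $[0,1]^d$. Let $f=\sum\alpha_m\phi_{J,m}$ be a finite sum and put $\Phi(\xi)=\sum\alpha_me^{-2\pi im\cdot\xi}$. Then $\fh(B^J\xi)=q^{-J/2}\Phi(\xi)\ph(\xi)$, and for bounded measurable $w$,
\begin{equation}\label{e:fib}
\int_{\R^d}w_J|\fh|^2=\int_{[0,1]^d}|\Phi|^2\,W[w],\qquad\|f\|^2=\int_{[0,1]^d}|\Phi|^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $e_{-\xi}Z_\xi$ is $\Z^d$-periodic, with Fourier coefficients $\ph(\xi+k)$. Its norm in $L^2([0,1]^d)$ is $1$, because the translates of $\phi$ are orthonormal. Parseval's identity and Dini's theorem give the first claim. The rest follows by a change of variables and periodization.
\end{proof}

In particular, $\gamma(tK)\to1$ as $t\to\infty$ when $0$ is interior to $K$.

\begin{lem}\label{l:sel}
\begin{enumerate}
\item[(i)] If $0\le\rho\le1$ and $W[\rho]\ge c$ almost everywhere, then $\int_{\R^d}\rho\ge\sigma^-(\theta)$.
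\item[(ii)] The function $n_c$ is bounded and Riemann integrable. The functions $\sigma^\pm$ are continuous and tend to infinity as $\theta\to1$.
\item[(iii)] For each $\eta>0$ there are finite unions of closed cubes $K_0\subset\operatorname{int}K$ with $\gamma(K_0)>c$ and $|K|<\sigma^+(\theta)+\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $\xi$ with $W[\rho](\xi)\ge c$. Put $n=n_c(\xi)$ and $a=S_n(\xi)-S_{n-1}(\xi)>0$. Then
\[
c\le a\sum_k\rho(\xi+k)+\sum_k(p(\xi+k)-a)_+=a\sum_k\rho(\xi+k)+S_{n-1}(\xi)-(n-1)a .
\]
Hence $\sum_k\rho(\xi+k)\ge\nu_c(\xi)$. Integrate over $[0,1]^d$.

(ii) Since $p$ is uniformly continuous, each $S_n$ is continuous. By Lemma \ref{l:fib}, $S_n\to1$ uniformly. So $n_c$ is bounded, locally uniformly in $c$.

For finite $F\subset\Z^d$, the function $\sum_{k\in F}p(\cdot+k)$ is real analytic and tends to $0$ at infinity. It therefore equals $c$ only on a null set. Outside the union of these countably many null sets, $S_n(\xi)\ne c$ for all $n$. At such points $n_c(\xi)$ is locally constant as a function of $(c,\xi)$. This gives Riemann integrability and, by dominated convergence, the continuity of $\sigma^+$. The continuity of $\sigma^-$ follows in the same way, since $\nu_c(\xi)$ is continuous in $c$.

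By analyticity, for almost every $\xi$ all the numbers $p(\xi+k)$ are positive. For such $\xi$, $n_c(\xi)$ increases to infinity as $c\to1$. Hence $\sigma^\pm\to\infty$.

(iii) Choose $c'>c$ with $\int_{[0,1]^d}n_{c'}<\sigma^+(\theta)+\eta$. Divide $[0,1]^d$ into small congruent closed cubes $C$ with centres $\xi_C$. Let $F_C$ consist of $n_{c'}(\xi_C)$ indices with $\sum_{k\in F_C}p(\xi_C+k)\ge c'$, and put $K_0=\bigcup_C(C+F_C)$. If the cubes are small enough, uniform continuity gives $\gamma(K_0)>c$. Moreover, $|K_0|$ is a Riemann sum of $n_{c'}$, so $|K_0|<\sigma^+(\theta)+\eta$. Take $K=K_0+[-\tau,\tau]^d$ with $\tau$ small.
\end{proof}

\begin{lem}\label{l:poi}
Let $w\in C_c^\infty(\R^d)$, $b>0$ and $y\in\R^d$. Put $\kappa=\min\{|n|_\infty/b-T:n\in\Z^d,\ |n|_\infty>bT\}>0$. For $f\in L^2(Q)$,
\[
b^d\sum_{\lambda\in b\Z^d+y}w_J(\lambda)|\fh(\lambda)|^2=\sum_{|n|_\infty\le bT}\int w_J(\xi)|\fh(\xi)|^2e^{2\pi i(y-\xi)\cdot n/b}\,d\xi+E,
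\]
where
\[
|E|\le(2bT+1)^d\,\|f\|^2\int_{|A^{-J}u|_\infty\ge\kappa}|\widehat w(u)|\,du=o(1)\|f\|^2 .
\]
\end{lem}

\begin{proof}
Poisson summation for $w_J|\fh|^2\in C_c^\infty$ gives the formula with the sum taken over all $n\in\Z^d$. The Fourier transform of $|\fh|^2$ is an autocorrelation of $f$. It is bounded by $\|f\|^2$ and supported in $[-T,T]^d$. The $n$th term is therefore at most
\[
\|f\|^2\int_{n/b+[-T,T]^d}|\widehat{w_J}| .
\]
For $|n|_\infty>bT$ these cubes lie in $\{|u|_\infty\ge\kappa\}$, and each point belongs to at most $(2bT+1)^d$ of them. Finally, $\widehat{w_J}=q^J\widehat w(A^J\cdot)$ and $A^{-J}\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lin}}

Choose a smooth $w$ with $\one_{K/2}\le w\le\one_K$. Apply Lemma \ref{l:poi} to $w^t=w(\cdot/t)$ with $b=\eps/2$ and $y=0$. Only $n=0$ occurs, and $\kappa\ge T$. Thus $|E|\le2^dE(t)\|f\|^2$, where
\[
E(t)=\int_{|u|_\infty\ge tT/C_A}|\widehat w(u)|\,du,\qquad C_A=\sup_{J\ge0}\|A^{-J}\|_{\ell^\infty\to\ell^\infty}.
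\]
We have $\eps\Z^d\subset b\Z^d$ and $b^d\sum_{\lambda\in b\Z^d}|\fh(\lambda)|^2=\|f\|^2$. Using \eqref{e:fib}, we obtain for $f\in\Rc_J$
\[
\eps^d\!\!\sum_{\lambda\in\eps\Z^d\setminus B^J(tK)}\!\!|\fh(\lambda)|^2\le2^db^d\sum_{\lambda\in b\Z^d}(1-w^t_J(\lambda))|\fh(\lambda)|^2\le2^d\big(1-\gamma(tK/2)+2^dE(t)\big)\|f\|^2 .
\]
The factor on the right does not depend on $J$ or $\eps$, and it tends to $0$ as $t\to\infty$. \qed

\subsection{Proofs of Theorems \ref{t:exact} and \ref{t:grid} and of Proposition \ref{p:rect}}

Suppose for a moment that $\eps T=1$ and $T\in\N$. Then the lattice $\eps B^{-J}\Z^d$ contains $\Z^d$, and $G_J=\eps B^{-J}\Z^d\cap[0,1)^d$ has $\eps^{-d}q^J$ elements. For $f\in V_J\cap L^2(Q)$ and $\Lambda\subset\eps\Z^d$, Lemma \ref{l:fib} gives
\begin{equation}\label{e:diag}
\eps^d\sum_{\lambda\in\Lambda}|\fh(\lambda)|^2=\frac1{\#G_J}\sum_{\xi\in G_J}|\Phi(\xi)|^2\,W[\one_{B^{-J}\Lambda}](\xi),\qquad
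\|f\|^2=\frac1{\#G_J}\sum_{\xi\in G_J}|\Phi(\xi)|^2 .
\end{equation}
The second identity is the case $\Lambda=\eps\Z^d$ of the first.

\begin{prop}\label{p:suff}
Assume \eqref{e:eps}. If $K$ is bounded and $K_0\subset\operatorname{int}K$ is compact, then
\[
\liminf\cos^2\omega(\Rc_J,\Sc_{\Lambda_J(K)})\ge\gamma(K_0).
\]
\end{prop}

\begin{proof}
If $\eps T=1$, use \eqref{e:diag}. If $\eps T<1$, apply Lemma \ref{l:poi} with $b=\eps$, $y=0$ and a smooth $w$ such that $\one_{K_0}\le w\le\one_K$. Only $n=0$ occurs, and \eqref{e:fib} gives the claim.
\end{proof}

\begin{prop}\label{p:nec}
Suppose that, along a sequence of scales $J\to\infty$, finite sets $\Lambda_J\subset\eps\Z^d$ satisfy $\cos^2\omega(V_J(D),\Sc_{\Lambda_J})\ge c$. Then a subsequence of the measures
\[
\mu_J=\eps^dq^{-J}\sum_{\lambda\in\Lambda_J}\delta_{B^{-J}\lambda}
\]
converges vaguely to $\rho\,d\xi$, where $0\le\rho\le1$ and $W[\rho]\ge c$ almost everywhere.
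\end{prop}

\begin{proof}
Let $\mu_J^*$ be the corresponding measure for the whole grid $\eps\Z^d$. The cells of the lattice $\eps B^{-J}\Z^d$ have volume $\eps^dq^{-J}$ and diameter tending to $0$. So $\mu_J^*$ converges vaguely to Lebesgue measure. Since $0\le\mu_J\le\mu_J^*$, a subsequence of $\mu_J$ converges vaguely to $\rho\,d\xi$ with $0\le\rho\le1$.

Fix a trigonometric polynomial $\Phi=\sum\alpha_me^{-2\pi im\cdot\xi}$ of norm $1$. For large $J$, the set $I_J$ contains a translate by some $m_J\in\Z^d$ of the finite set of its indices. The hypothesis for $f=\sum\alpha_m\phi_{J,m+m_J}$, together with Parseval's identity, gives
\[
\int|\Phi|^2p\,d(\mu_J^*-\mu_J)\le1-c .
\]
The integrand is continuous and nonnegative, so in the limit $\int|\Phi|^2p\,(1-\rho)\le1-c$. Equivalently, $\int_{[0,1]^d}|\Phi|^2(W[\rho]-c)\ge0$. Trigonometric polynomials are dense in $L^2([0,1]^d)$, so $W[\rho]\ge c$ almost everywhere.
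\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
The first inequality in \eqref{e:cos} follows from Proposition \ref{p:suff} with $K_0=t'K$, $t'<t$.

For the last one, let $c'>0$ be smaller than the upper limit. Apply Proposition \ref{p:nec} with $c'$ and $\Lambda_J=\Lambda_J(tK)$. Here $\rho=\one_{tK}$, because $K$ is Jordan measurable. So $W[\one_{tK}]\ge c'$ almost everywhere. As $K$ is compact, this function is upper semicontinuous, and the inequality holds everywhere. Thus $g(t)\ge c'$.

The function $g$ is nondecreasing, vanishes near $0$, and tends to $1$. By \eqref{e:cos}, for large $J$ the set $\Lambda_J(tK)$ fails the angle condition if $t<t^-$ and satisfies it if $t>t^+$. Counting points gives the bounds on $\Theta_K$. If $t^-<t^+$, then $g=c$ on an interval, which is possible for only countably many $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grid}]
The upper bound follows from Lemma \ref{l:sel}(iii) and Proposition \ref{p:suff}. For the lower bound, apply Proposition \ref{p:nec} to optimal sets along a sequence realizing the lower limit. The total mass of $\mu_J$ is $\eps^dq^{-J}\#\Lambda_J$. Its limit is at least $\int\rho$, which is at least $\sigma^-(\theta)$ by Lemma \ref{l:sel}(i).

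In the Nyquist case, $\#I_J\sim N_J\sim\#G_J$. Let $\Lambda$ satisfy $\cos^2\omega(V_J(D),\Sc_\Lambda)\ge c$, and put
\[
H=\{\xi\in G_J:W[\one_{B^{-J}\Lambda}](\xi)\ge c\}.
\]
We claim that $\#H\ge\#I_J$. Otherwise there is a nonzero $f\in V_J(D)$ whose polynomial $\Phi$ vanishes on $H$. Then \eqref{e:diag} gives $\|P_{\Sc_\Lambda}f\|^2<c\|f\|^2$, a contradiction.

For each $\xi\in H$, the set $B^{-J}\Lambda$ contains at least $n_c(\xi)$ points of $\xi+\Z^d$. Hence
\[
\#\Lambda\ge\sum_{\xi\in G_J}n_c(\xi)-(\#G_J-\#I_J)\max n_c=(\sigma^+(\theta)+o(1))N_J,
\]
where the last step uses the Riemann integrability of $n_c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rect}]
The set $B^J[-t,t]^d$ lies in the box with half-sides $t\beta_i(J)$. So sufficiency follows from Theorem \ref{t:lin}.

If necessity failed, there would be an index $i$ and a sequence of rectangles satisfying the angle condition with $M_i/\beta_i(J)\to0$. Let $u_J$ be the $i$th row of $B^J$ divided by $\beta_i(J)$. Along a subsequence, $u_J\to u\ne0$. The measure $\mu_J$ is supported in $\{\xi:|u_J\cdot\xi|\le\eps M_i/\beta_i(J)\}$. Any vague limit is therefore supported in the hyperplane $u^\perp$. This forces $\rho=0$ almost everywhere, contradicting Proposition \ref{p:nec}.
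\end{proof}

\subsection{Proof of Theorem \ref{t:free}}

\subsubsection{The Lower Bound}

Clearly $\Tf\ge N_J$. For the other bound, no separation or regularity of the frequencies is available. We use only that a span of exponentials is invariant under translations.

\begin{prop}\label{p:low}
If finite sets $\Lambda_J\subset\R^d$ satisfy $\cos^2\omega(V_J(D),\Ec(\Lambda_J))\ge c$, then
\[
\#\Lambda_J\ge(\sigma^-(\theta)-o(1))\,|D|\,q^J .
\]
\end{prop}

\begin{proof}
Change variables by $A^J$. We obtain a translation-invariant space $\Ec$ of functions on $\R^d$, of dimension $\#\Lambda_J$. Every $f\in\spann\{\phi(\cdot-m):m\in I_J\}$ has squared distance at most $(1-c)\|f\|^2$ from $\Ec$ in $L^2(A^JD)$. Put
\[
U=\{x:x+[-3r,3r]^d\subset A^JD\},
\]
so that $|U|\sim|D|q^J\sim\#I_J$. Let $P$ be the orthogonal projection of $L^2(U)$ onto $\Ec|_U$.

Fix $\xi\in\R^d$ and let $f_\xi=\sum_{m\in I_J}e^{2\pi i\xi\cdot m}\phi(\cdot-m)$. There is $u\in\Ec$ with
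\[
\|f_\xi-u\|^2_{L^2(A^JD)}\le(1-c)\,\#I_J .
\]
Let $h\in[0,1]^d$. Then $U+h\subset A^JD$. Moreover, $f_\xi=Z_\xi$ on $U+h$, since every $m$ for which $m+[-r,r]^d$ meets $U+h$ belongs to $I_J$. As $u(\cdot+h)\in\Ec$, we conclude that
\begin{equation}\label{e:shift}
\|(I-P)Z_\xi(\cdot+h)\|^2_{L^2(U)}\le(1-c)\,\#I_J\qquad\text{for all }h\in[0,1]^d .
\end{equation}
The map $h\mapsto e^{-2\pi i\xi\cdot h}Z_\xi(\cdot+h)\in L^2(U)$ is continuous and $\Z^d$-periodic. Its $k$th Fourier coefficient is $\ph(\xi+k)e_{\xi+k}$. Integrate \eqref{e:shift} over $h$ and apply Parseval's identity for Hilbert space valued functions. This gives
\[
\sum_kp(\xi+k)\,\|(I-P)e_{\xi+k}\|^2_{L^2(U)}\le(1-c)\,\#I_J .
\]
Define $\rho(\zeta)=\|Pe_\zeta\|^2/|U|\in[0,1]$. The last inequality says that
\[
W[\rho](\xi)\ge c_J:=1-(1-c)\,\#I_J/|U|\qquad\text{for every }\xi,
\]
and $c_J\to c$.

Let $(u_i)$ be an orthonormal basis of $\Ec|_U$, extended by zero outside $U$. Then $\rho=|U|^{-1}\sum_i|\widehat{u_i}|^2$, so Plancherel's theorem gives $\int\rho\le\#\Lambda_J/|U|$. Lemma \ref{l:sel}(i) and the continuity of $\sigma^-$ complete the proof.
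\end{proof}

\subsubsection{The Upper Bound}

\begin{lem}\label{l:multi}
Let $\eta>0$, let $K$ be bounded and Jordan measurable, and let $K_0\subset\operatorname{int}K$ be compact. There are sets $\Lambda_J\subset\R^d$ with $\#\Lambda_J\le((|D|+\eta)|K|+o(1))q^J$ such that
\[
\dist_{L^2(D)}(g|_D,\Ec(\Lambda_J))\le o(1)\,\|g\|_{L^2(\R^d)},
\]
uniformly over all $g$ with $\widehat g$ supported in $B^JK_0$.
\end{lem}

\begin{proof}
Choose $b$ so large that $|D+[-1/b,1/b]^d|\le|D|+\eta$, and put $\ell=\lfloor b^d(|D|+\eta)\rfloor$. For any closed cube $C$ of side $1/b$, at most $\ell$ of the translates $C+n/b$, $n\in\Z^d$, meet $D$. Choose $y\in\R^d$ such that the numbers $z_n=e^{2\pi iy\cdot n/b}$, $n\in\Z^d$, are distinct. Put
\[
\Gamma_j=b\Z^d+jy,\qquad \Lambda_J=B^JK\cap\bigcup_{j=0}^{\ell-1}\Gamma_j .
\]
This set has the required size.

Take finitely many smooth functions $\chi$ with sum $1$ on $D$, each supported in a cube $C$ of side $1/b$ that meets $D$. It suffices to approximate each $u=\chi g$. By Poisson summation, in $L^2_{\rm loc}$,
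\begin{equation}\label{e:per}
F_j:=\sum_{n\in\Z^d}z_n^j\,u(\cdot-n/b)=b^d\sum_{\lambda\in\Gamma_j}\widehat u(\lambda)e_\lambda .
\end{equation}
By Lagrange interpolation, there is a polynomial $\sum_{j<\ell}\alpha_jz^j$ that equals $1$ at $z_0=1$ and vanishes at each other $z_n$ for which $C+n/b$ meets $D$. It does not depend on $J$ or $g$, and
\[
u=\sum_{j<\ell}\alpha_jF_j\qquad\text{on }D .
\]
Now drop from \eqref{e:per} the terms with $\lambda\notin B^JK$. Since $D$ is covered by finitely many period cubes, the squared error in $L^2(D)$ is at most a constant times $\sum_{\lambda\in\Gamma_j\setminus B^JK}|\widehat u(\lambda)|^2$.

The distance $R_J$ from $B^JK_0$ to the complement of $B^JK$ tends to infinity. Since $\widehat u=\widehat\chi*\widehat g$, the Cauchy--Schwarz inequality bounds the last sum by
\[
\|\widehat\chi\|_{L^1}\,\|g\|^2\,\sup_\xi\sum_{\lambda\in\Gamma_j,\ |\lambda-\xi|\ge R_J}|\widehat\chi(\lambda-\xi)| .
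\]
This is $o(1)\|g\|^2$, because $\widehat\chi$ is a Schwartz function.
\end{proof}

Take $K_0$ and $K$ from Lemma \ref{l:sel}(iii), and $\Lambda_J$ from Lemma \ref{l:multi}. Given $f\in V_J\cap L^2(D)$, define $g$ by $\widehat g=\one_{B^JK_0}\fh$. By \eqref{e:fib}, $\|f-g\|^2\le(1-\gamma(K_0))\|f\|^2$. Therefore, for large $J$,
\[
\dist(f,\Ec(\Lambda_J))\le\big(\sqrt{1-\gamma(K_0)}+o(1)\big)\|f\|\le\sqrt{1-c}\,\|f\| .
\]
Hence $\limsup\Tf/q^J\le(|D|+\eta)(\sigma^+(\theta)+\eta)$. Let $\eta\to0$ and recall that $N_J\sim|D|q^J$. Together with Proposition \ref{p:low} and Lemma \ref{l:sel}(ii), this proves Theorem \ref{t:free}. \qed

\subsection{Proof of Proposition \ref{p:off}}

Here $p(\xi)=\sin^2(\pi\xi)/(\pi\xi)^2$. The largest alias is the one in $[-\frac12,\frac12]$, and $p$ decreases on $[0,\frac12]$. For small $s$ and $\xi\in[0,1]$, we have $n_c(\xi)=2$ if $|\xi-\frac12|<s$, and $n_c(\xi)=1$ otherwise. So $\sigma^+(\theta)=1+2s$, and Theorem \ref{t:grid} gives the limit of $\Tg/N_J$.

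Near $\xi=\frac12$ we shall replace two fully sampled aliases by three half-sampled ones. Put $(k_1,k_2,k_3)=(0,-1,1)$. Choose $z_1,z_2,z_3$ of modulus one with $z_1+z_2+z_3/9=0$, and define
\[
m(\xi)=\frac12\sum_{j=1}^3p(\xi+k_j)-\Big|\sum_{j=1}^3z_jp(\xi+k_j)\Big| .
\]
Then $m(\frac12)=\frac{19}{18}p(\frac12)$. For small $s$ we thus have $m>c$ on $[\frac12-2s,\frac12+2s]$.

Fix $s<s'<s''<2s$. Let $0\le u\le1$ be smooth and $1$-periodic, equal to $1$ within distance $s'$ of $\frac12+\Z$, and equal to $0$ beyond distance $s''$. The functions
\[
w^0=(1-u)\one_{[-1/2,1/2]},\qquad w^j=u\,\one_{[k_j,k_j+1]}\quad(j=1,2,3)
\]
are smooth, and their sum is at most $1$. Choose $b\in(1,2)$ with $1/b$ a dyadic rational, and $y_j$ with $e^{2\pi iy_j/b}=z_j$. Consider the quadratic form
\[
\mathcal T(f)=\frac b2\sum_{\lambda\in(b/2)\Z}w^0_J(\lambda)|\fh(\lambda)|^2+\frac b2\sum_{j=1}^3\sum_{\lambda\in b\Z+y_j}w^j_J(\lambda)|\fh(\lambda)|^2 .
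\]
Let $\Lambda_J$ be the set of frequencies that occur with nonzero weight.

First, enlarge $b\Z+y_j$ to $(b/2)\Z+y_j$ and apply Lemma \ref{l:poi} with spacing $b/2<1$. This gives $\mathcal T(f)\le(1+o(1))\|f\|^2$ for all $f\in L^2(0,1)$.

Second, let $f\in\Rc_J$ and apply Lemma \ref{l:poi} to the sums as they stand. For spacing $b$, the terms $n=0,\pm1$ occur. For large $J$ we have $2^J/b\in\Z$, so \eqref{e:fib} yields
\[
\mathcal T(f)=\int_0^1|\Phi|^2\Big(W[w^0]+\sum_{j=1}^3W[w^j]\big(\tfrac12+\operatorname{Re}(z_je^{-2\pi i2^J\xi/b})\big)\Big)d\xi+o(1)\|f\|^2 .
\]
The expression in large brackets is at least $(1-u)\,p(\frac12-s')+u\,m$. This is bounded below by a constant $c'>c$.

Since $\mathcal T(f)=\mathcal T(P_{\Ec(\Lambda_J)}f)$, the two estimates give $\|P_{\Ec(\Lambda_J)}f\|^2\ge(c'-o(1))\|f\|^2$ on $\Rc_J$. Finally,
\[
\#\Lambda_J\le\Big(\frac{2(1-2s')}b+\frac{6s''}b\Big)2^J+O(1).
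\]
Let $b\to2$ and $s',s''\to s$. The coefficient tends to $1+s$. \qed

\section{Proof of Theorem \ref{t:bdry}}

The lower bounds in Theorem \ref{t:free} and in the Nyquist case of Theorem \ref{t:grid} used only that $V_J(D)\subset\Rc_J$ and $N_J\sim|D|q^J$. They therefore remain valid, and only the upper bound needs proof.

Call a space $X$ \emph{$\eta$-close} to a space $Y$ if $\dist(f,Y)\le\eta\|f\|$ for all $f\in X$. If each $X_i$ is $\eta$-close to $Y_i$, then $\bigotimes_{i=1}^dX_i$ is $d\eta$-close to $\bigotimes_{i=1}^dY_i$, by telescoping the projections. Note also that $\bigotimes_i\Ec(\Lambda_i)=\Ec(\prod_i\Lambda_i)$.

\begin{lem}\label{l:edge}
For each $\eta>0$ and all large $J$, the edge space $Y_J$ is $\eta$-close to $\Ec(\Lambda'_J)$ for a set $\Lambda'_J\subset\R$ with $\#\Lambda_J'\le2^{3J/4}+2$.
\end{lem}

\begin{proof}
There are only $2v$ orthonormal edge functions, so it suffices to approximate each of them to a prescribed accuracy. Put $n=\lceil2^{3J/4}\rceil$. We first approximate by polynomials of degree at most $n$. By reflection, we need only treat the left edge.

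The functions $e^{-kx}$, $k\ge1$, span a dense subspace of $L^2(0,\infty)$, as one sees by substituting $y=e^{-x}$ and using Weierstrass' theorem. It therefore suffices to approximate $2^{J/2}e^{-Lx}$ on $[0,1]$, where $L=k2^J$ and $k$ is fixed.

Substitute $x=(1-\cos\vartheta)/2$. Then $e^{-Lx}$ becomes an even, periodic, entire function of $\vartheta$. On the strip $|\operatorname{Im}\vartheta|\le L^{-1/2}$ it is bounded by $\exp(L(\cosh L^{-1/2}-1)/2)\le e$. Its $j$th Fourier coefficient is thus $O(e^{-|j|/\sqrt L})$. Truncating the series gives a polynomial in $x$ of degree at most $n$, with uniform error $O(\sqrt L\,e^{-n/\sqrt L})=o(2^{-J/2})$.

Finally, $((e^{2\pi ihx}-1)/(2\pi ih))^j\to x^j$ uniformly on $[0,1]$ as $h\to0$. So we may take $\Lambda'_J=\{0,h,\dots,nh\}$ with $h=h(J)$ small enough.
\end{proof}

Fix $\theta'\in(1,\theta)$ and put $c'=(\theta')^{-2}$. Choose $\eta>0$ with $\sqrt{1-c'}+2d^2\eta\le\sqrt{1-c}$. We have the orthogonal decomposition
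\[
\Rc_J=X_J^{\otimes d}\oplus\bigoplus_{i=1}^d\Big(X_J^{\otimes(i-1)}\otimes Y_J\otimes(V_J^{\rm b})^{\otimes(d-i)}\Big).
\]
The first summand satisfies \eqref{e:adm} and lies in $L^2(D)$. By Theorem \ref{t:free}, it is $\sqrt{1-c'}$-close to a span of at most $(\sigma^+(\theta')+o(1))N_J$ exponentials.

By the same theorem in dimension one, $X_J$ is $\eta$-close to a span of $O(2^J)$ exponentials. Together with Lemma \ref{l:edge}, this shows that $V_J^{\rm b}$ is $2\eta$-close to such a span. Each of the other $d$ summands is therefore $2d\eta$-close to a span of $O(2^{3J/4}2^{(d-1)J})=o(N_J)$ exponentials.

Let $\Lambda_J$ be the union of all these frequency sets. Then $\Rc_J$ is $(\sqrt{1-c'}+2d^2\eta)$-close to $\Ec(\Lambda_J)$. Hence $\limsup\Tf(J,\theta)/N_J\le\sigma^+(\theta')$. Letting $\theta'\to\theta$ and using the continuity of $\sigma^+$ finishes the proof. \qed

\begin{thebibliography}{99}

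\bibitem{AGH} B.~Adcock, M.~Gataric, and A.~C. Hansen. On stable reconstructions from nonuniform Fourier measurements. arXiv:1310.7820.

\bibitem{AGR} B.~Adcock, M.~Gataric, and J.~L. Romero. Computing reconstructions from nonuniform Fourier samples: universality of stability barriers and stable sampling rates. arXiv:1606.07698.

\bibitem{AH} B.~Adcock and A.~C. Hansen. A generalized sampling theorem for stable reconstructions in arbitrary bases. \emph{J. Fourier Anal. Appl.}, 18(4):685--716, 2012.

\bibitem{AHKM} B.~Adcock, A.~C. Hansen, G.~Kutyniok, and J.~Ma. Linear stable sampling rate: optimality of 2D wavelet reconstructions from Fourier measurements. \emph{SIAM J. Math. Anal.}, 47(2):1196--1233, 2015. arXiv:1403.0172.

\bibitem{AHP2} B.~Adcock, A.~C. Hansen, and C.~Poon. Beyond consistent reconstructions: optimality and sharp bounds for generalized sampling, and application to the uniform resampling problem. \emph{SIAM J. Math. Anal.}, 45(5):3132--3167, 2013.

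\bibitem{AHP1} B.~Adcock, A.~C. Hansen, and C.~Poon. On optimal wavelet reconstructions from Fourier samples: linearity and universality of the stable sampling rate. \emph{Appl. Comput. Harmon. Anal.}, 36(3):387--415, 2014.

\bibitem{BU} T.~Blu and M.~Unser. Quantitative Fourier analysis of approximation techniques, Part I. \emph{IEEE Trans. Signal Process.}, 47(10):2783--2795, 1999.

\bibitem{CM} C.~Cabrelli and C.~A. Mosquera. Subspaces with extra invariance nearest to observed data. arXiv:1501.03187.

\bibitem{CDV} A.~Cohen, I.~Daubechies, and P.~Vial. Wavelets on the interval and fast wavelet transforms. \emph{Appl. Comput. Harmon. Anal.}, 1(1):54--81, 1993.

\bibitem{Feng} P.~Feng. \emph{Universal Minimum-Rate Sampling and Spectrum-Blind Reconstruction for Multiband Signals}. PhD thesis, University of Illinois at Urbana-Champaign, 1998.

\bibitem{FS} L.~Finotti and M.~Santacesaria. Stochastic generalized sampling. arXiv:2605.23421.

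\bibitem{GM} K.~Gr\"ochenig and W.~R. Madych. Multiresolution analysis, Haar bases, and self-similar tilings of $\R^n$. \emph{IEEE Trans. Inform. Theory}, 38(2):556--568, 1992.

\bibitem{JAH} A.~Jones, B.~Adcock, and A.~C. Hansen. Analyzing the structure of multidimensional compressed sensing problems through coherence. arXiv:1610.07497.

\bibitem{Lan} H.~J. Landau. Necessary density conditions for sampling and interpolation of certain entire functions. \emph{Acta Math.}, 117:37--52, 1967.

\bibitem{UA} M.~Unser and A.~Aldroubi. A general sampling theory for nonideal acquisition devices. \emph{IEEE Trans. Signal Process.}, 42(11):2915--2925, 1994.

\end{thebibliography}

\end{document}
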